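\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}{\epsilon_v}
\newcommand{\el}{\epsilon_\lambda}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dv}{div}

\title{\bf Uniqueness and global attraction of the limit cycle\\ in two-task motivation dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
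\maketitle

\begin{abstract}
Reverdy and Koditschek proposed a six-dimensional dynamical system that steers a robot back and forth between two goals. Assuming a numerically supported conjecture about a Floquet multiplier, they showed that it has a locally stable limit cycle when the stop signal $\sigma$ exceeds $6$ and two other parameters are small. We prove their conjecture for every $\sigma>6$ and determine the global behavior of the full system. When the two parameters are small, in any ratio, there is exactly one periodic orbit. It is hyperbolic, and it attracts every initial condition outside the four-dimensional stable manifold of the deadlock equilibrium. The threshold is sharp: for $\sigma<6$ and small parameters, deadlock is globally asymptotically stable. We also treat arbitrary parameter values. An explicit inequality characterizes linear instability of deadlock, and whenever it holds there is a periodic orbit and almost every solution alternates between the tasks forever.
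\end{abstract}

\section{Introduction}\label{sec:intro}

A robot on patrol must return again and again to each of several competing tasks. Reverdy and Koditschek \cite{RK} proposed to generate this behavior with a single smooth vector field, which they call motivation dynamics. The robot follows a weighted sum of navigation fields, one for each task. The weights evolve by a model of decision making in honeybee swarms \cite{Pais,Seeley}, driven by values that grow when a task is neglected. For such a controller one wants to know that an oscillation exists and that the robot will find it, wherever it starts.

For two symmetric tasks the system has three parameters: a stop signal $\sigma$, an inverse gain $\ev$, and a time constant $\el$. In the limit $\ev,\el\to0$ it reduces to a planar system, which has a periodic orbit for $\sigma>6$. The main theorem of \cite{RK} continues this orbit to a stable limit cycle of the full system. That theorem assumes that the planar orbit is hyperbolic, a conjecture checked numerically at $\sigma=8$. Its conclusion is local, and its proof holds the ratio $\el/\ev$ fixed. Global attraction in the planar system is a second conjecture of \cite{RK}. For the full system, the evidence for a large basin of attraction is numerical.

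Our main result, Theorem~\ref{thm:main}, is unconditional and global. For every $\sigma>6$ and all small $\ev$ and $\el$, each solution of the full system converges either to one hyperbolic limit cycle or to deadlock, and the second outcome occurs only on a closed set of measure zero. The proof rests on Theorem~\ref{thm:planar}, which settles both planar conjectures. Theorem~\ref{thm:all} then drops all smallness assumptions and establishes sustained oscillation throughout the region where deadlock is linearly unstable.

Later work on motivation dynamics has mainly widened its scope. Reverdy, Vasilopoulos, and Koditschek \cite{RVK} demonstrated the controller on a physical robot. Thompson and Reverdy extended it to tasks that are themselves recurrent \cite{TR19} and to multi-agent rendezvous \cite{TR21}. In the latter setting they prove that deadlock loses stability and infer the recurrent attractor from simulations. We know of no earlier proof of the conjectures of \cite{RK}, or of global convergence for its model.

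Our methods draw on two other literatures. In the plane we use a generalized Dulac function in the sense of Cherkas and of Gasull and Giacomini \cite{GG}. We build it from an auxiliary vector field, following the Lie bracket approach to Massera's uniqueness theorem \cite{GS}, and one component of that field is suggested by the Conti--Filippov transformation; see \cite{Sab}. The particular function and its estimates are new. For arbitrary parameters we use the sign patterns familiar from cyclic negative feedback systems \cite{HTW,MPS}, together with a persistence argument of Butler--McGehee type \cite{BFW}. Katz, Giordano, and Margaliot \cite{KGM} deduce periodic orbits from instability in strongly 2-cooperative systems. Their hypothesis concerns the whole Jacobian, whereas we use a cyclic structure in only three of the six variables.

Section~\ref{sec:model} presents the model and states the results. Section~\ref{sec:limitsets} analyzes deadlock and bounds the limit sets. Section~\ref{sec:planar} treats the planar system, Section~\ref{sec:persist} the full system with small parameters, and Section~\ref{sec:all} the full system with arbitrary parameters. Section~\ref{sec:conclusion} concludes, and two appendices contain the longer computations.

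\section{Model, Problem Statement, and Formal Results}\label{sec:model}

We first recall the two-task model of \cite{RK} and write it in the coordinates used below.

\subsection{Model}

The robot has position $(x,z)\in\R^2$, and its goals are $(1,0)$ and $(-1,0)$. The corresponding distance functions are
\[
\varphi_1=\tfrac12\big((1-x)^2+z^2\big),\qquad \varphi_2=\tfrac12\big((1+x)^2+z^2\big).
\]
The motivation state $(m_1,m_2,m_U)$ lies in the simplex $\Delta^2$, so that $m_U=1-m_1-m_2$. The values $v_1,v_2$ are positive. With parameters $\sigma,\ev,\el>0$ and $\lambda=1/\el$, the dynamics are
\begin{equation}\label{eq:full}
\begin{aligned}
\dot x&=m_1(1-x)-m_2(1+x), \qquad \dot z=-(m_1+m_2)z,\\
\dot m_i&=\frac{v_i}{\ev}(1+m_i)m_U-\ev\frac{m_i}{v_i}-\sigma m_1m_2,\\
\dot v_i&=\lambda(\varphi_i-v_i),\qquad i=1,2.
\end{aligned}
\end{equation}
The gain $v^*$ of \cite{RK} is $1/\ev$. We write $\xi$ for a point of the state space $\cM=\R^2\times\Delta^2\times(0,\infty)^2$. Along a solution the simplex is preserved, the position and values are bounded, and $v_i(t)\ge v_i(0)e^{-\lambda t}$. Solutions therefore exist in $\cM$ for all $t\geq0$. The flow commutes with the involution $\iota$ that exchanges the two tasks and sends $x$ to $-x$. Throughout, ``invariant'' means invariant in both time directions, and periodic orbits are nonconstant.

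\subsection{Difference Coordinates and Deadlock}

Put $u=m_1-m_2$, $M=m_1+m_2$, $w=v_2-v_1$, and $\bar v=(v_1+v_2)/2$. Subtracting equations in \eqref{eq:full} gives
\begin{equation}\label{eq:odd}
\dot u=cu-gw,\qquad \dot x=u-Mx,\qquad \dot w=\lambda(2x-w),
\end{equation}
where
\begin{equation}\label{eq:cg}
c=\bar v\Big(\frac{m_U}{\ev}-\frac{\ev}{v_1v_2}\Big),\qquad
g=\Big(1+\frac M2\Big)\frac{m_U}{\ev}+\frac{\ev M}{2v_1v_2}>0 .
\end{equation}
Along any solution, \eqref{eq:odd} is a homogeneous linear system for $(u,x,w)$. Hence a solution either stays in the symmetric set $\cS=\{u=x=w=0\}$ or never meets it.

The \emph{deadlock equilibrium} $\xi_d$ has $x=z=0$, $v_1=v_2=1/2$, and $m_1=m_2=m_d$. Here $m_d\in(0,1/2)$ is the positive root of
\begin{equation}\label{eq:md}
D(m):=2(1+\sigma\ev)m^2+(1+4\ev^2)m-1 .
\end{equation}
At $\xi_d$ the coefficients in \eqref{eq:odd} are
\[
M_d=2m_d,\qquad c_d=\frac{1-2m_d}{2\ev}-2\ev,\qquad g_d=\frac{(1+m_d)(1-2m_d)}{\ev}+4\ev m_d .
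\]
With $a_+=\max(a,0)$, define
\begin{equation}\label{eq:Gamma}
\Gamma=2\lambda g_d-(M_d+\lambda)\,(M_d-c_d)_+\,(\lambda-c_d)_+ .
\end{equation}
Let $W^s\subset\cM$ be the set of initial conditions whose solutions converge to $\xi_d$.

\subsection{The Joint Limit}

In the invariant hyperplane $z=0$ we use the coordinates $\zeta=(X,v,y)$, where $X=(x,u)$, $v=(v_1,v_2)$, and $y=m_U/\ev$. Then $m_{1,2}=(1-\ev y\pm u)/2$, and
\begin{equation}\label{eq:slowfast}
\begin{aligned}
\dot x&=u-(1-\ev y)x,\\
\dot u&=y\,[v_1(1+m_1)-v_2(1+m_2)]-\ev(m_1/v_1-m_2/v_2),\\
\el\dot v_i&=\varphi_i-v_i,\\
\ev\dot y&=-y\,[v_1(1+m_1)+v_2(1+m_2)]+2\sigma m_1m_2+\ev(m_1/v_1+m_2/v_2).
\end{aligned}
\end{equation}
At $\ev=\el=0$ the last two lines define the slow manifold
\[
H(X)=\Big(X,\ \frac{(1-x)^2}2,\ \frac{(1+x)^2}2,\ \frac{\sigma(1-u^2)}{3(1+x^2)-2xu}\Big),\qquad X\in\cX:=(-1,1)^2 .
\]
The first two lines then give the reduced system of \cite[Section 5.2]{RK}:\footnote{The displayed planar equation in the arXiv version of \cite{RK} has $2x$ in place of $2xu$ in the denominator. This is a misprint. Substituting the slow manifold of that paper into its slow dynamics, which is how the planar system is defined there, yields \eqref{eq:planar}.}
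\begin{equation}\label{eq:planar}
\dot x=u-x,\qquad \dot u=\frac\sigma2\,(1-u^2)\,\frac{u(1+x^2)-6x}{3(1+x^2)-2xu}.
\end{equation}

\subsection{Formal Results}

The first theorem proves the conjectures made in Sections 5.3 and 6 of \cite{RK}.

\begin{theorem}\label{thm:planar}
If $\sigma>6$, then \eqref{eq:planar} has exactly one periodic orbit $\gamma_0$ in $\cX$. Its nontrivial Floquet multiplier lies in $(0,1)$, and it is the $\omega$-limit set of every point of $\cX\setminus\{0\}$. If $0<\sigma\le6$, then every solution in $\cX$ converges to the origin.
\end{theorem}

The second describes every solution of the full system when the parameters are small.

\begin{theorem}\label{thm:main}
For each positive $\sigma\ne6$ there is $\epsilon_0>0$ such that the following holds for all $\ev,\el\in(0,\epsilon_0)$.
\begin{enumerate}
\item[(a)] If $\sigma>6$, then \eqref{eq:full} has exactly one periodic orbit $\gamma$ in $\cM$. Its five nontrivial Floquet multipliers lie inside the unit circle. Every solution starting outside $W^s$ converges to $\gamma$, and $W^s$ is a closed subset of $\cM$ of measure zero. As $(\ev,\el)\to(0,0)$, the orbit $\gamma$ converges to $H(\gamma_0)$ in the coordinates $\zeta$.
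\item[(b)] If $\sigma<6$, then $\xi_d$ is globally asymptotically stable in $\cM$.
\end{enumerate}
\end{theorem}

The third makes no smallness assumption.

\begin{theorem}\label{thm:all}
Let $\sigma,\ev,\el>0$ be arbitrary. If $\Gamma<0$, then $\xi_d$ is locally exponentially stable. If $\Gamma>0$, then:
\begin{enumerate}
\item[(a)] $\xi_d$ is hyperbolic, with a four-dimensional stable manifold;
\item[(b)] there are $\delta,L>0$ such that every solution starting outside $W^s$ satisfies
\[
\max_{[t,t+L]}x>\delta\quad\text{and}\quad\min_{[t,t+L]}x<-\delta\qquad\text{for all sufficiently large }t;
\]
\item[(c)] there is a nonconstant periodic solution, and it satisfies $\xi(t+h)=\iota\,\xi(t)$ for some $h>0$.
\end{enumerate}
In particular, (a)--(c) hold for every $\el>0$ if $\sigma>6$ and $\ev\le\frac12-\frac1{\sqrt{\sigma-2}}$.
\end{theorem}

The last bound is the Hopf bifurcation value found in \cite{RK} for the limit $\el\to0$.

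\begin{remark}\label{rem:scope}
The main theorem of \cite{RK} is also phrased there as a statement about fixed $\lambda$ and large $v^*$. Its proof sets $\el=\ell\ev$ and produces a threshold for $\ev$ that depends on $\ell$, so it does not cover a fixed $\el$ as $\ev\to0$. Theorem~\ref{thm:main} proves that version for every $\lambda>1/\epsilon_0$. For the remaining $\lambda$, Theorem~\ref{thm:all} gives a periodic orbit and persistent alternation, but we do not prove that the orbit is stable or unique.
\end{remark}

\section{Deadlock and limit sets for arbitrary $\ev,\el$}\label{sec:limitsets}

This section collects the facts that both Theorem~\ref{thm:main} and Theorem~\ref{thm:all} require.

\subsection{Linearization at deadlock}

Let $J$ be the matrix of \eqref{eq:odd} at $\xi_d$.

\begin{lemma}\label{lem:spectrum}
The Jacobian of \eqref{eq:full} at $\xi_d$ has four negative eigenvalues and two further eigenvalues whose real parts have the sign of $\Gamma$. These two are eigenvalues of $J$. The third eigenvalue $\nu<0$ of $J$ has an eigenvector with $ux<0$ and $xw<0$.
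\end{lemma}

\begin{proof}
By \eqref{eq:odd} the Jacobian is block triangular, with one block $J$ and one block for $(z,M,\bar v)$. The second block is triangular, with the negative diagonal entries $-M_d$, $-D'(m_d)/(2\ev)$, and $-\lambda$. The characteristic polynomial of $J$ is
\[
p(s)=(s-c_d)(s+M_d)(s+\lambda)+2\lambda g_d .
\]
Let $s_1=\min(c_d,-M_d,-\lambda)$. On $(-\infty,s_1]$ the polynomial increases from $-\infty$ to $2\lambda g_d$, so it has a root $\nu<s_1$. The eigenvector satisfies $u=(\nu+M_d)x$ and $(\nu+\lambda)w=2\lambda x$, which gives the stated signs.

Since $M_dc_d<g_d$, we have $p(0)>0$, so the other two roots have a positive product. Their real parts therefore have the sign of their sum $s_0-\nu$, where $s_0=c_d-M_d-\lambda$. If $c_d\ge\min(M_d,\lambda)$, then $s_0\ge s_1>\nu$ and $\Gamma>0$. Otherwise $s_0<s_1$, and $s_0-\nu$ has the sign of $p(s_0)=\Gamma$.
\end{proof}

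\begin{lemma}\label{lem:ranges}
If $\sigma>6$ and $\ev\le\frac12-\frac1{\sqrt{\sigma-2}}$, then $\Gamma>0$ for all $\el$. If $\sigma<6$, then $\Gamma<0$ for all small $\ev,\el$. In the coordinates $\zeta$, the point $\xi_d$ tends to $H(0)$ as $\ev\to0$.
\end{lemma}

\begin{proof}
We have
\[
c_d-M_d=\frac{(1+2\ev)(1-2\ev-2m_d)}{2\ev},\qquad
D\big(\tfrac12-\ev\big)=\frac{\ev}2\big[(\sigma-2)(1-2\ev)^2-4\big].
\]
Under the first hypothesis $D(\frac12-\ev)\ge0$. Thus $m_d\le\frac12-\ev$, so $c_d\ge M_d$ and $\Gamma>0$.

The equation $D(m_d)=0$ can be written $(1+m_d)(1-2m_d)/\ev=2\sigma m_d^2+4\ev m_d$. As $\ev\to0$ it gives $M_d\to1$ and $(1-2m_d)/\ev\to\sigma/3$, which is the last claim. It follows that $c_d\to\sigma/6$ and $g_d\to\sigma/2$. For $\sigma<6$, therefore, $\Gamma/\lambda^2\to\sigma/6-1<0$ as $(\ev,\el)\to(0,0)$.
\end{proof}

\begin{remark}
For $\sigma=6$, $\ev=1/2$, $\el=2$ one finds $m_d=1/4$, $c_d=-1/2$, $g_d=7/4$, and $\Gamma=3/4$, so Theorem~\ref{thm:all} applies. Since $c_d<0$, the symmetric motivation state is stable when the values are frozen at $1/2$. Sustained oscillation thus does not require the motivation dynamics to have passed their pitchfork bifurcation, contrary to the expectation expressed in \cite[Section 2.3]{RK}.
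\end{remark}

\subsection{A compact set containing all limit sets}

The vector field is singular at $v_i=0$, and $v_i$ becomes small when the robot stays near goal $i$. The next lemma shows that a small value forces commitment to the other task. Put
\[
\mu=\frac1{2(1+\sigma\ev+\ev^2)},\qquad \eta=1-x .
\]

\begin{lemma}\label{lem:switch}
If $v_1\le\ev/4$ and $v_2\ge1$ on $[t_0-3,t_0]$, then $m_2\ge\mu$ on $[t_0-1,t_0]$. If in addition $\eta\ge0$ on that interval, then $\eta(t_0)>\mu$.
\end{lemma}

\begin{proof}
We have $\dot m_1\le\frac12-4m_1$, so $m_1\le\frac18+e^{-4}<\frac14$ on $[t_0-2,t_0]$. There $\dot m_2\ge\frac3{4\ev}-am_2$, with $a=\ev^{-1}+\ev+\sigma\ge2$. Hence $m_2\ge\frac34(1-e^{-2})/(\ev a)\ge\mu$ on $[t_0-1,t_0]$. When $\eta\ge0$,
\begin{equation}\label{eq:eta}
\dot\eta=2m_2-M\eta\ge2m_2-\eta ,
\end{equation}
and so $\eta(t_0)\ge2\mu(1-e^{-1})>\mu$.
\end{proof}

Let $\cA$ be the closure of the union of the $\omega$-limit sets of all solutions of \eqref{eq:full}.

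\begin{lemma}\label{lem:A}
The set $\cA$ is a compact invariant subset of $\cM$. On it $z=0$, $|x|<1$, $0<M<1$, and $1\le v_1+v_2\le2$. Moreover $\cA\cap\cS=\{\xi_d\}$.
\end{lemma}

\begin{proof}
Fix a solution. We first show that $\int_0^\infty M\,\dd t=\infty$. Otherwise the position converges, and then the values converge as well. Since $\varphi_1+\varphi_2\geq1$, some $v_i$ has a positive limit. For large $t$ this gives $\dot m_i\ge a-a'M$ with positive constants $a,a'$, which contradicts $m_i\le1$. Consequently $z\to0$.

Suppose that $x\ge1$ for all $t$. Then $\dot x\le-M(x-1)$, so $x\to1$ and $v\to(0,2)$. Lemma~\ref{lem:switch} gives $\dot x\le-2\mu$ for large $t$, which is impossible. Thus $\eta$ becomes positive, and it stays positive by \eqref{eq:eta}. By symmetry, eventually $|x|<1$ and $v_i\le3$.

Choose $L_0>3$ and then $\eta_*\in(0,\mu)$, both independent of the solution, so that
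\[
3e^{-\lambda(L_0-3)}\le\min\big(\tfrac{\ev}8,\tfrac12\big),\qquad (\eta_*e^{L_0})^2\le\min\big(\tfrac{\ev}8,\tfrac1{16}\big).
\]
Suppose that $\eta(t_0)\le\eta_*$ at a sufficiently late time $t_0$. By \eqref{eq:eta}, $\eta\le\eta_*e^{L_0}$ on $[t_0-L_0,t_0]$, so $\varphi_1\le\ev/8$ and $\varphi_2\ge3/2$ there. Then $v_1\le\ev/4$ and $v_2\ge1$ on $[t_0-3,t_0]$, and Lemma~\ref{lem:switch} gives the contradiction $\eta(t_0)>\mu$. Hence all $\omega$-limit sets lie in the compact set where $z=0$, $|x|\le1-\eta_*$, and $\eta_*^2/2\le v_i\le2$. It follows that $\cA$ is compact and invariant.

We have $\dot M>0$ where $M=0$ and $\dot M<0$ where $M=1$, so invariance gives $0<M<1$ on $\cA$. Solutions in $\cA$ are bounded on all of $\R$, so they satisfy
\begin{equation}\label{eq:past}
v_i(t)=\int_0^\infty\lambda e^{-\lambda s}\varphi_i(t-s)\,\dd s,\qquad
x(t)=\int_{-\infty}^te^{-\int_s^tM}\,u(s)\,\dd s .
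\end{equation}
The first formula yields $1\le v_1+v_2\le2$. On the invariant set $\cA\cap\cS$ it yields $v_i=1/2$, and then $m=m_1=m_2$ solves $\dot m=-D(m)/(2\ev)$. The only solution that stays in $[0,1/2]$ for all real $t$ is $m\equiv m_d$.
\end{proof}

\section{A unique hyperbolic limit cycle in the joint limit $\ev,\el\to0$}\label{sec:planar}

We prove Theorem~\ref{thm:planar} by showing that every periodic orbit of \eqref{eq:planar} is hyperbolic and attracting.

\subsection{Hyperbolic coordinates}

Put $k=\sigma/2$ and
\[
\theta=\artanh(u/3)-2\artanh x,\qquad C=\cosh\theta,\quad S=\sinh\theta,\quad T=\tanh\theta .
\]
The map $(x,u)\mapsto(u,\theta)$ is a diffeomorphism of $\cX$ onto $(-1,1)\times\R$. By the addition formula, the last fraction in \eqref{eq:planar} equals $T$. We also use the following functions of $u$:
\[
q=\sqrt{1-u^2},\qquad \rho=\sqrt{9-u^2},\qquad r=2/\rho,\qquad B=(3-u^2)/\rho .
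\]
For $b=2\artanh x$ we have $\cosh b=(3C-uS)/\rho$ and $\sinh b=(uC-3S)/\rho$. Therefore
\[
\dot b=\frac{2(u-x)}{1-x^2}=u(1+\cosh b)-\sinh b=u(1+rC)+BS .
\]
In the new coordinates, \eqref{eq:planar} is the vector field $V=(P,Q)$ given by
\begin{equation}\label{eq:PQ}
\dot u=P:=kq^2T,\qquad \dot\theta=Q:=\frac3{\rho^2}P-BS-u(1+rC).
\end{equation}

\begin{lemma}\label{lem:bounded}
Every forward orbit of \eqref{eq:planar} in $\cX$ has compact closure in $\cX$.
\end{lemma}

\begin{proof}
The variable $p=\artanh u$ satisfies $\dot p=kT$, so $|\dot p|\le k$. Suppose that $u\ge1/2$ throughout $[t-2,t]$. Then $x(t)\ge\frac12-\frac32e^{-2}>\frac14$, so $1+x^2<6x$ and $\dot p<0$ at time $t$. Hence $p\le\max(p(0),\artanh\frac12)+2k$ at all later times, and a symmetric bound holds from below. Since $\dot x=u-x$, the variable $x$ also stays away from $\pm1$.
\end{proof}

The following lemma is the key step.

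\begin{lemma}\label{lem:dulac}
For $\sigma\ge6$ there is a smooth function $\Psi$ on $(-1,1)\times\R$ such that $\Psi(u,0)>0$ for $u\ne0$ and
\[
E:=\dot\Psi-(\dv V)\Psi>0\qquad\text{whenever }u\theta\ne0 .
\]
\end{lemma}

\begin{proof}
The function is constructed in Appendix~\ref{app:dulac}.
\end{proof}

\subsection{Hyperbolicity, uniqueness, and global attraction}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The only equilibrium in $\cX$ is the origin. The linearization there has trace $\sigma/6-1$ and determinant $5\sigma/6$.

Let $\sigma>6$. The origin is a source. By Lemma~\ref{lem:bounded} and the Poincar\'e--Bendixson theorem, the $\omega$-limit set of every other point is a periodic orbit.

Consider any periodic orbit, of period $t_*$, and put $I(t)=\int_0^t\dv V$ along it. The coordinate $u$ is not constant, since otherwise $x$ would be constant too. Thus $u\theta$ does not vanish identically. Choose time zero at a maximum of $|u|$. There $\theta=0$ and $u\ne0$, so $\Psi$ takes a value $\Psi_0>0$. By continuity $E\ge0$ everywhere, and so
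\[
\big(e^{-I(t_*)}-1\big)\Psi_0=\int_0^{t_*}e^{-I(t)}E\,\dd t>0 .
\]
The nontrivial multiplier $e^{I(t_*)}$ therefore lies in $(0,1)$.

Every periodic orbit surrounds the origin. Two distinct ones would bound a compact invariant annulus without equilibria, in which every $\alpha$-limit set is a periodic orbit. An asymptotically stable orbit is the $\alpha$-limit set only of its own points. The annulus would thus consist of periodic orbits, which contradicts hyperbolicity. This proves uniqueness.

Now let $\sigma\le6$. In the coordinates $(x,p)$ with $p=\artanh u$, the divergence of \eqref{eq:planar} is
\[
-1+k(1-T^2)\frac{3(1-u^2)}{9-u^2}.
\]
Since $k\le3$, it is negative for $u\ne0$. No bounded open set can then be invariant, so there are no periodic orbits and no homoclinic loops. By Lemma~\ref{lem:bounded} and the Poincar\'e--Bendixson theorem, every solution converges to the origin.
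\end{proof}

\section{Global attraction of the limit cycle for finite $\ev,\el$}\label{sec:persist}

Singular perturbation estimates are uniform only on compact subsets of
\[
\cO=\{(X,v,y):X\in\cX,\ v_1,v_2>0,\ y\ge0\}.
\]
The bounds of Lemma~\ref{lem:A} degenerate as $\ev\to0$. So we first exclude recurrent behavior near the singular set, uniformly in the parameters, and then compare the full and planar flows. In this section $\sigma$ is fixed, and ``small parameters'' means that both $\ev$ and $\el$ lie below a threshold depending only on $\sigma$.

\subsection{A uniform bound on the limit sets}

\begin{lemma}\label{lem:box}
There is a compact set $\cB\subset\cO$ that contains $\cA$, in the coordinates $\zeta$, for all small parameters.
\end{lemma}

\begin{proof}
Let $\lambda\ge4$, and consider solutions in $\cA$.

\emph{Step 1: the singular term is bounded.} By \eqref{eq:eta}, $\eta(t-s)\le e^s\eta(t)$ for $s\geq0$. Since $\varphi_1=\eta^2/2$ and $\varphi_2\ge2-2\eta$, formula \eqref{eq:past} gives $v_1\le\eta^2$ and $v_2\ge2-3\eta$. Suppose that $\eta(t_0)^2\le e^{-6}\ev/4$. Then $\eta^2\le\ev/4$ on $[t_0-3,t_0]$, so for small $\ev$ Lemma~\ref{lem:switch} applies and gives $\eta(t_0)>\mu$. This is a contradiction for small $\ev$, because $\mu\to1/2$.

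Hence $v_1\ge e^{-6}\ev/8$ on $\cA$, and the same holds for $v_2$. With $K=8e^6+\sigma$, and using $v_1+v_2\ge1$, we obtain
\[
\dot m_i\ge-Km_i,\qquad \dot m_U\le K-m_U/\ev .
\]
In particular $m_U\le K\ev$ on $\cA$. We may assume that $K\ev\le1/5$, so that $M\ge4/5$.

\emph{Step 2: a neglected task recovers.} Suppose that $m_2\le1/10$ on $[t-5,t]$. There $m_1\ge7/10$ and $\dot\eta\le\frac15-\frac45\eta$. So on $[t-1,t]$ we have $\eta\le\frac14+\frac74e^{-16/5}<\frac13$. Consequently
\[
v_1(t)\le\tfrac1{18}+2e^{-4}<\tfrac18,\qquad v_2(t)\ge\tfrac{25}{18}(1-e^{-4})>1 .
\]
At time $t$ the quantity $n=3m_2+2m_U=2+m_2-2m_1$ therefore satisfies
\begin{equation}\label{eq:n}
\dot n=\frac{m_U}{\ev}\big[v_2(1+m_2)-2v_1(1+m_1)\big]+\sigma m_1m_2+\ev\Big(\frac{2m_1}{v_1}-\frac{m_2}{v_2}\Big)\ge\ev .
\end{equation}

\emph{Step 3: a uniform lower bound.} Put $\delta_0=e^{-5K}/10$ and suppose that $m_2(t_0)<1/10$. Since $n$ is bounded, \eqref{eq:n} shows that $m_2\le1/10$ cannot hold on all of $(-\infty,t_0]$. Let $t_1<t_0$ be the last earlier time with $m_2=1/10$. By Step 1, $m_2\ge\delta_0$ on $[t_1,t_1+5]$. If $t_0>t_1+5$, then \eqref{eq:n} gives $n(t_0)\ge n(t_1+5)\ge3\delta_0$. In either case, for small $\ev$,
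\[
m_2(t_0)\ge\delta_0-\tfrac23K\ev\ge\delta_0/2 .
\]
By symmetry $m_1,m_2\ge\delta_0/2$ on $\cA$. By \eqref{eq:eta} and \eqref{eq:past}, we may take
\[
\cB=\{|x|,|u|\le1-\delta_0,\ \ \delta_0^2/2\le v_i\le2,\ \ 0\le y\le K\}.\qedhere
\]
\end{proof}

\subsection{Comparison with the planar flow}

Let $\Phi^t$ be the flow of \eqref{eq:slowfast}, let $\psi^t$ be the flow of \eqref{eq:planar}, and let $\pi(X,v,y)=X$. Put $\Phi_0^t=H\circ\psi^t\circ\pi$. The next lemma is a version of Tikhonov's theorem \cite{Tik}. We include a proof because we need derivatives and place no condition on $\el/\ev$.

\begin{lemma}\label{lem:C1}
As $(\ev,\el)\to(0,0)$, the map $(t,\zeta)\mapsto\Phi^t(\zeta)$ and its first derivatives converge to those of $\Phi^t_0(\zeta)$, uniformly on compact subsets of $(0,\infty)\times\cO$.
\end{lemma}

\begin{proof}
This is proved in Appendix~\ref{app:C1}.
\end{proof}

The neighborhoods in the next two lemmas are taken in the coordinates $\zeta$ and do not depend on $\ev$ or $\el$.

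\begin{lemma}\label{lem:Nd}
Let $\sigma\ne6$. There is an open neighborhood $\cN_d$ of $H(0)$ such that, for small parameters, $\xi_d$ is the only solution that stays in $\cN_d$ for all real $t$.
\end{lemma}

\begin{proof}
The eigenvalues of $\Lambda=D\Phi_0^1(H(0))$ are $0,0,0$ and those of $D\psi^1(0)$. None has modulus one. Sum the variation of constants formula over the past on the stable subspace of $\Lambda$, and over the future on its unstable subspace. This gives a constant $K_\Lambda$ such that every bounded sequence $(a_j)_{j\in\mathbb Z}$ satisfies
\[
\sup_j|a_j|\le K_\Lambda\sup_j|a_{j+1}-\Lambda a_j| .
\]
By Lemma~\ref{lem:C1}, there is a ball $\cN_d$ about $H(0)$ on which $\|D\Phi^1-\Lambda\|\le1/(2K_\Lambda)$ for small parameters. It contains $\xi_d$ by Lemma~\ref{lem:ranges}. If $\zeta(t)$ stays in $\cN_d$, then $a_j=\zeta(j)-\xi_d$ satisfies $\sup|a_j|\le\frac12\sup|a_j|$, and so vanishes.
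\end{proof}

For $\sigma>6$, the orbit $\gamma_0$ surrounds the origin. Fix a point $X_0\in\gamma_0$ with $u=0$. At this point $\dot u=-\sigma x/(1+x^2)\ne0$.

\begin{lemma}\label{lem:Ngamma}
Let $\sigma>6$. There is an open neighborhood $\cN_\gamma$ of $H(X_0)$ that, for small parameters, lies in the basin of a periodic orbit $\gamma$ of \eqref{eq:full}. The five nontrivial multipliers of $\gamma$ lie inside the unit circle, and $\gamma\to H(\gamma_0)$ as $(\ev,\el)\to(0,0)$.
\end{lemma}

\begin{proof}
Let $t_*$ be the period of $\gamma_0$. By Lemma~\ref{lem:C1} and transversality, for $\zeta$ in a fixed ball about $H(X_0)$ there is a unique time near $t_*$ at which $\Phi^t(\zeta)$ meets $\{u=0\}$. Let $\Pi(\zeta)$ be the point of intersection. By the implicit function theorem, $\Pi$ converges in $C^1$ to the map $\Pi_0$ defined in the same way from $\Phi_0^t$.

The restriction of $\Pi_0$ to $\{u=0\}$ fixes $H(X_0)$. Its eigenvalues there are $0,0,0$ and the nontrivial multiplier of $\gamma_0$, which lies in $(0,1)$ by Theorem~\ref{thm:planar}. So, in a suitable norm, the derivative of this restriction has norm less than one on a small closed ball $\mathcal D\subset\{u=0\}$ centered at $H(X_0)$, and $\Pi_0$ maps $\mathcal D$ into its interior. Both properties pass to $\Pi$ for small parameters. Hence $\Pi$ has a fixed point that attracts all of $\mathcal D$, and this point tends to $H(X_0)$.

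The orbit $\gamma$ through the fixed point has four multipliers inside the unit circle within $\{z=0\}$. The fifth is $\exp(-\oint M\,\dd t)<1$. Lemma~\ref{lem:C1}, applied on $[t_*/2,2t_*]$, gives $\gamma\to H(\gamma_0)$. Finally, take for $\cN_\gamma$ a small ball whose closure $\Pi_0$ maps into the interior of $\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) We have $\cA=\Phi^1(\cA)$, and $\cA\subset\cB$ by Lemma~\ref{lem:box}. Lemma~\ref{lem:C1} therefore gives
\[
\sup_{\zeta\in\cA}|\zeta-H(\pi\zeta)|\to0\qquad\text{as }(\ev,\el)\to(0,0).
\]
So there is $r_0>0$ such that, for small parameters, $\cA\setminus\cN_d$ lies in the fixed compact set $\cB'=\cB\cap\{|X|\ge r_0\}$.

By Theorem~\ref{thm:planar}, each $\zeta\in\cB'$ satisfies $\Phi_0^t(\zeta)\in\cN_\gamma$ for some $t>0$. The same $t$ works on a compact neighborhood of $\zeta$ in $\cB'$, and finitely many of these neighborhoods cover $\cB'$. By Lemmas~\ref{lem:C1} and~\ref{lem:Ngamma}, all of $\cB'$ lies in the basin of $\gamma$ for small parameters.

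By Lemma~\ref{lem:Nd}, every orbit in $\cA$ other than $\xi_d$ contains a point outside $\cN_d$. Thus $\cA\setminus\{\xi_d\}$ lies in the basin of $\gamma$, which is open in $\cM$. Now take any solution. Its $\omega$-limit set is a nonempty subset of $\cA$. Either this set is $\{\xi_d\}$, or the solution enters the basin and converges to $\gamma$. In particular $\gamma$ is the only periodic orbit, and $W^s$ is closed. By Lemmas~\ref{lem:spectrum} and~\ref{lem:ranges}, $W^s$ lies in the four-dimensional stable manifold of a hyperbolic equilibrium, so it has measure zero.

(b) The origin is a sink of \eqref{eq:planar} that attracts all of $\cX$, so it attracts compact sets uniformly. Choose $t>0$ with $\Phi_0^t(\cB)\subset\cN_d$. For small parameters $\cA=\Phi^t(\cA)\subset\cN_d$, and Lemma~\ref{lem:Nd} gives $\cA=\{\xi_d\}$. Every solution therefore converges to $\xi_d$, which is stable by Lemmas~\ref{lem:spectrum} and~\ref{lem:ranges}.
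\end{proof}

\section{Oscillation wherever deadlock is linearly unstable}\label{sec:all}

The parameters are now arbitrary. In place of a dimension reduction we use the negative feedback loop \eqref{eq:odd}.

\subsection{Sign patterns on the limit sets}

We begin by ruling out an oscillation that always favors one task.

\begin{lemma}\label{lem:onesided}
Let $\Omega\subset\cA$ be nonempty, compact, and invariant. If $\Omega$ lies in one of the sets $\{u\ge0\}$, $\{u\le0\}$, $\{x\ge0\}$, $\{x\le0\}$, then $\xi_d\in\Omega$.
\end{lemma}

\begin{proof}
Suppose that $u_*=\min_\Omega u\ge0$. Since $M\le1$ and $\varphi_2-\varphi_1=2x$, \eqref{eq:past} gives $x\ge u_*$ and $w\ge2u_*$ on $\Omega$. Since $\bar v\le1$ on $\cA$, \eqref{eq:cg} gives $c\le g$. At a point where $u=u_*$,
\[
0=\dot u=cu_*-gw\le g(u_*-w).
\]
Thus $2u_*\le w\le u_*$, so $u=w=0$ at this point. It is then a minimum of $w$, and $\dot w=0$ gives $x=0$. By Lemma~\ref{lem:A} the point is $\xi_d$.

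Suppose instead that $x\ge0$ on $\Omega$. Then $w\ge0$, so $ue^{-\int c}$ is nonincreasing along any orbit in $\Omega$. The $\omega$-limit set of that orbit lies in $\{u\ge0\}$ or in $\{u\le0\}$, and the first case applies up to symmetry. The remaining cases follow by applying $\iota$.
\end{proof}

Let $\cC$ be the open set $\{ux<0,\ xw<0\}$.

\begin{lemma}\label{lem:cone}
The sets $\cA$ and $\cC$ are disjoint. If $\Gamma>0$, then $W^s\subset\cS\cup\cC$.
\end{lemma}

\begin{proof}
In the variables $(u,-x,w)$, the time reversal of \eqref{eq:odd} is a linear system with nonnegative off-diagonal coefficients. It preserves the open positive and negative orthants. So a solution that is in $\cC$ at some time was in $\cC$ at all earlier times.

A solution that is ever outside $\cC$ thus has its $\omega$-limit set outside $\cC$. Consider one that stays in $\cC$, say with $u>0>x$. Its $\omega$-limit set lies in $\{u\ge0\ge x\}$, and \eqref{eq:past} forces $u=x=w=0$ there. This set also misses $\cC$, and so $\cA\cap\cC=\emptyset$.

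Now let $\Gamma>0$ and take a solution in $W^s\setminus\cS$. Then $Y=(u,x,w)$ is nonzero, tends to $0$, and solves $\dot Y=(J+o(1))Y$. Write $Y=Y_s+Y_u$ according to the stable line and unstable plane of $J$. Use a Euclidean norm in which these are orthogonal and $\langle JY_u,Y_u\rangle\ge a|Y_u|^2$ with $a>0$. For any $\beta>0$, once $t$ is large the cone $|Y_u|\ge\beta|Y_s|$ is forward invariant and $|Y_u|$ grows exponentially in it. So $Y$ must eventually stay outside each such cone, and its direction approaches the stable line. By Lemma~\ref{lem:spectrum} the solution is in $\cC$ for large $t$, and hence for all $t\ge0$.
\end{proof}

Let $\cA^*\subset\cA$ be the closure of the union of the $\omega$-limit sets of points outside $W^s$. It is compact, invariant, and preserved by $\iota$.

\begin{lemma}\label{lem:persist}
If $\Gamma>0$, then $\xi_d\notin\cA^*$.
\end{lemma}

\begin{proof}
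By hyperbolicity there is a closed ball $N$ about $\xi_d$ such that every forward orbit contained in $N$ converges to $\xi_d$. Suppose that $\xi_d\in\cA^*$. For each large $j$, some solution outside $W^s$ comes within $1/j$ of $\xi_d$ at arbitrarily late times. It is also outside $N$ at arbitrarily late times. It therefore has a segment in $N$ that starts at a point $\xi_j\in\partial N$ within $1/j$ of $\cA$ and ends within $1/j$ of $\xi_d$.

A subsequence of the $\xi_j$ converges to some $\xi_\infty\in\partial N\cap\cA$. The durations of the segments tend to infinity, because no other solution reaches $\xi_d$ in finite time. So the forward orbit of $\xi_\infty$ stays in $N$, and $\xi_\infty\in W^s$. Lemmas~\ref{lem:cone} and~\ref{lem:A} give $\xi_\infty\in\cA\cap\cS=\{\xi_d\}$, a contradiction.
\end{proof}

\subsection{Alternation and a symmetric periodic orbit}

We use the following finite-dimensional form of the fixed point theorem for dissipative maps.

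\begin{theorem}[\cite{Browder,BL}; see also \cite{HL}]\label{thm:fixed}
Let $R:\R^n\to\R^n$ be continuous. Suppose that there is a compact set that every forward orbit of $R$ eventually enters and remains in. Then $R$ has a fixed point.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The case $\Gamma<0$ and part (a) follow from Lemma~\ref{lem:spectrum}. The final sentence follows from Lemma~\ref{lem:ranges}. Assume that $\Gamma>0$.

(b) We claim that, for some $j$, every orbit segment of duration $j$ in $\cA^*$ meets $\{x<-1/j\}$. Otherwise a limit of counterexamples, centered at time zero, would be a complete orbit in $\cA^*\cap\{x\ge0\}$. Its closure would contain $\xi_d$ by Lemma~\ref{lem:onesided}, contrary to Lemma~\ref{lem:persist}.

Take $L=j$ and $\delta=1/j$. If a solution outside $W^s$ had $x\ge-\delta$ on arbitrarily late intervals of length $L$, a limit of these segments would contradict the claim. The bound on the maximum follows by symmetry.

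(c) Consider the section
\[
\Sigma=\{z=0,\ -1<x<0,\ 0<m_1=m_2<\tfrac12,\ 0<v_2<v_1\}.
\]
It is an open convex subset of a four-dimensional space, so it is homeomorphic to $\R^4$. On $\Sigma$ we have $u=0$, $x<0$, $w<0$, and $\dot u>0$. By Lemma~\ref{lem:cone}, $\Sigma$ misses $W^s$. By Lemmas~\ref{lem:onesided} and~\ref{lem:persist}, $u$ cannot stay positive forever along a solution from $\Sigma$. Let $h$ be its first positive zero.

On $(0,h)$ the function $xe^{\int M}$ increases, so $x$ can change sign only from negative to positive. The function $we^{\lambda t}$ has derivative $2\lambda xe^{\lambda t}$. So $w$ can become positive only after $x$ has, and then both remain positive through time $h$. The function $ue^{-\int c}$ has derivative $-gwe^{-\int c}$ and returns to zero, so $w$ does become positive before $h$. Thus $x(h)>0$, $w(h)>0$, and $\dot u(h)<0$. The inequalities $|x|<1$ and $0<M<1$ are preserved by the flow. Hence
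\[
R(\xi(0))=\iota\,\xi(h)
\]
defines a map $R:\Sigma\to\Sigma$, which is continuous by transversality.

The iterates have the form $R^j(\xi(0))=\iota^j\xi(t_j)$ with $t_j$ increasing. At these times $u=0$, and $x$ and $w$ alternate in sign. If the $t_j$ had a finite limit, the solution would meet $\cS$, which is impossible. So $t_j\to\infty$, and the iterates approach the compact set $\cA^*\cap\overline\Sigma$.

We check that this set lies in $\Sigma$. At any of its points $u=0$, $x\le0$, and $w\le0$. By Lemmas~\ref{lem:A} and~\ref{lem:persist}, $x$ and $w$ are not both zero, and it suffices to show that neither is. If $w=0>x$, then \eqref{eq:odd} shows that at slightly earlier times $x<0$, $w>0$, and therefore $u>0$. If $x=0>w$, then at slightly earlier times $w<0$, $u<0$, and therefore $x>0$. In both cases an orbit in $\cA$ meets $\cC$, contrary to Lemma~\ref{lem:cone}.

Every orbit of $R$ thus eventually remains in a fixed compact neighborhood of $\cA^*\cap\overline\Sigma$ in $\Sigma$. By Theorem~\ref{thm:fixed}, $R$ has a fixed point. The solution through it is nonconstant and satisfies $\xi(t+h)=\iota\,\xi(t)$, so it has period $2h$.
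\end{proof}

\section{Conclusion}\label{sec:conclusion}

At high gain and with fast value dynamics, the two-task controller of \cite{RK} has a simple global description. For $\sigma<6$ the robot always ends in deadlock. For $\sigma>6$ it settles into the same periodic patrol from almost every initial state. At arbitrary parameter values, linear instability of deadlock is enough to guarantee a periodic orbit and, from almost every initial state, alternation with bounded waiting times.

Our argument does not give an explicit value of $\epsilon_0$. We also do not know whether the orbit of Theorem~\ref{thm:all} is unique and attracting throughout the region $\Gamma>0$. A natural first case is the limit $\ev\to0$ with $\el$ fixed, where the reduced system in $\{z=0\}$ has dimension four.

\appendix

\section{Construction of the Dulac function}\label{app:dulac}

This appendix proves Lemma~\ref{lem:dulac}. We keep the notation of Section~\ref{sec:planar}, so $k\ge3$, and add
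\[
U=u^2,\qquad Z=1/C,\qquad \tau=\tanh(\theta/2).
\]
Then $(C-1)/T=C\tau$ and $1-Z=(1+Z)\tau^2$. Primes denote derivatives in $u$.

\subsection{Definition}

Let
\[
f(u)=\frac{u(1+r)}{q^2},\qquad \alpha(u)=\frac2{f(u)}\int_0^uf,\qquad \Psi=SP-\alpha Q .
\]
With $\alpha(0)=0$, the function $\alpha$ is odd and analytic on $(-1,1)$, and $\alpha/u>0$. By \eqref{eq:PQ}, $\Psi(u,0)=\alpha u(1+r)>0$ for $u\ne0$. From now on $u\theta\ne0$. The identity $(\alpha f)'=2f$ reads
\begin{equation}\label{eq:alpha}
\alpha'=2-\alpha\Big(\frac1u+\frac{2u}{q^2}+\frac{r'}{1+r}\Big),\qquad\text{where }\ \frac{r'}{1+r}=\frac{2u}{\rho^2(\rho+2)} .
\end{equation}

\subsection{Computing $E$}

Write $s=Q/P$, so that $\Psi=PF$ with $F=S-\alpha s$. In $\dot\Psi-(\dv V)\Psi$ the derivatives of $P$ cancel, leaving
\[
E=P^2(F_u+sF_\theta-s_\theta F)=P^2\,\cL s,\qquad \cL s:=(C-\alpha')s-\alpha s_u-Ss_\theta .
\]
The operator $\cL$ is linear. By \eqref{eq:PQ}, $s=s_1-(s_2+s_3)/k$, where
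\[
s_1=\frac3{\rho^2},\qquad s_2=\frac{BC}{q^2},\qquad s_3=\frac{u(1+rC)}{q^2T}.
\]
Define three functions of $u$:
\[
N_1=1-\alpha'-\frac{2u\alpha}{\rho^2},\qquad
N_2=\alpha'-1+\alpha\Big(\frac{B'}B+\frac{2u}{q^2}\Big),\qquad
N_3=2r-1+\frac{\alpha r'}{1+r}.
\]
Logarithmic differentiation and the identity $C-ST=Z$ give
\[
\cL s_1=s_1(C-1+N_1),\qquad -\cL s_2=s_2(1-Z+N_2).
\]
For the third term, \eqref{eq:alpha} gives
\begin{align*}
-\frac{\cL s_3}{s_3}
&=(2-C-Z)+\frac{rS^2}{1+rC}+\alpha r'\Big(\frac C{1+rC}-\frac1{1+r}\Big)\\
&=\frac{C-1}{1+rC}\Big[-(1-Z)(1+rC)+r(C+1)+\frac{\alpha r'}{1+r}\Big]
=\frac{C-1}{1+rC}\,(Z+N_3).
\end{align*}
Adding the three terms, we obtain $E=kq^2T^2C\,N$, where
\begin{equation}\label{eq:N}
N=\frac{3kq^2}{\rho^2}\,(1-Z+ZN_1)+BN_2+\big[B(1+Z)\tau^2+u\tau(Z+N_3)\big].
\end{equation}
It remains to show that $N>0$.

\subsection{Bounding $N_1$, $N_2$, and $N_3$}

By definition,
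\[
\frac{\alpha}{uq^2}=\frac2U\int_0^{|u|}\frac{1+r(a)}{1+r(u)}\,\frac{a\,\dd a}{1-a^2}.
\]
The first factor of the integrand is at most $1$ and at least $r(a)/r(u)\ge\rho/3\ge1-U/9$. Without that factor the right side equals $-\log(1-U)/U$. This is at least $1+U/2$ by its power series, and at most $1/q$ by the inequality between the logarithmic and geometric means. Since $(1-U/9)(1+U/2)\ge1+U/3$,
\begin{equation}\label{eq:alphabounds}
q^2\Big(1+\frac U3\Big)\le\frac\alpha u\le q .
\end{equation}

Using \eqref{eq:alpha}, \eqref{eq:alphabounds}, and $q^2/\rho^2\le1/9$, we find
\[
N_1=-1+\frac\alpha u\Big[\frac{1+U}{q^2}+\frac{2U}{\rho^2(\rho+2)}-\frac{2U}{\rho^2}\Big]
\ge-1+\Big(1+\frac U3\Big)\Big(1+\frac{7U}9\Big)\ge U .
\]
Next, $B'/B=-2u/(3-U)+u/\rho^2$, so
\[
N_2=1-\frac\alpha u\Big[\frac{3+U}{3-U}-\frac U{\rho(\rho+2)}\Big]\ge1-q\,\frac{3+U}{3-U}.
\]
Since $1-q=U/(1+q)$, this gives
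\[
BN_2\ge\frac U\rho\Big[\frac3{1+q}-(1+q)\Big].
\]
Finally, $\sqrt8<\rho\le3$ and $\alpha/u\le1$ give
\[
0<N_3\le\sqrt2-1+\frac2{8(\sqrt8+2)}<\frac12 .
\]

\subsection{Combining the bounds}

Since $0<Z\le1$, $U<1$, and $N_1\ge U$, we have $1-Z+ZN_1\ge U$. Also $3k/\rho^2\ge3/\rho$. The first two terms of \eqref{eq:N} therefore sum to at least
\[
\frac{3U}\rho\,\chi(q),\qquad\text{where }\ \chi(q)=q^2+\frac1{1+q}-\frac{1+q}3 .
\]
For $q\ge0$,
\[
15(1+q)\big(\chi(q)-\tfrac25\big)=15q^3+10q^2-16q+4=15q\big(q-\tfrac25\big)^2+\big(22q^2-\tfrac{92}5q+4\big)>0,
\]
because $(92/5)^2<352$. As $\rho\le3$, the first two terms sum to more than $2U/5$.

For the bracket in \eqref{eq:N}, complete the square in $\tau$. We have $B\ge1/\sqrt2$, and $(Z+\frac12)^2/(1+Z)\le9/8$ for $0<Z\le1$. So the bracket is at least
\[
-\frac{U(Z+\frac12)^2}{4B(1+Z)}\ge-\frac{9\sqrt2}{32}\,U>-\frac{2U}5 .
\]
Hence $N>0$, which proves Lemma~\ref{lem:dulac}. \qed

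\section{Convergence of the flow with two independent small parameters}\label{app:C1}

This appendix proves Lemma~\ref{lem:C1}. We apply the following elementary fact to one fast variable at a time.

\begin{lemma}\label{lem:filter}
Suppose that $\epsilon_j\dot f_j=b_j-a_jf_j$ on an open interval, where $0<\epsilon_j\to0$ and $\epsilon_jf_j$ is uniformly bounded. Suppose also that $a_j\to a$ and $b_j\to b$ locally uniformly, with $a,b$ continuous and $a>0$. Then $f_j\to b/a$ locally uniformly.
\end{lemma}

\begin{proof}
Fix $t$ and $\beta>0$. There are $s,a_0>0$ such that, for large $j$, we have $a_j\ge a_0$ and $|b_j/a_j-b(t)/a(t)|\le\beta$ on $[t-2s,t+s]$. By comparison,
\[
|f_j-b(t)/a(t)|\le\beta+O\big(\epsilon_j^{-1}e^{-a_0s/\epsilon_j}\big)\qquad\text{on }[t-s,t+s].
\]
The last term tends to zero. Covering a compact interval by finitely many such intervals completes the proof.
\end{proof}

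Write \eqref{eq:slowfast} as
\[
\dot X=F(\zeta,\ev),\qquad \el\dot v=\varphi(x)-v,\qquad \ev\dot y=G(\zeta,\ev).
\]
Take any sequence of parameters tending to $(0,0)$, any sequence of initial conditions converging in $\cO$, and any $t_1>0$. It suffices to show that the solutions $\zeta_j$, their derivatives in the initial condition, and their time derivatives converge to the stated limits, locally uniformly on $(0,t_1)$.

\subsection{Solutions}

For large $j$ the initial motivation state lies in the simplex, so $|u|\le1$ and $y\ge0$ at all later times. By \eqref{eq:eta} and its mirror image, $1-|x|$ is bounded below on $[0,t_1]$, uniformly in $j$. The values therefore stay in a fixed compact subset of $(0,\infty)^2$. Then $\ev\dot y\le-(v_1+v_2)y+O(1)$, so $y$ is bounded. The solutions thus stay in a fixed compact set near which $F$ and $G$ are smooth in $(\zeta,\ev)$. On this set $G_y\le-a_0<0$ for large $j$.

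The functions $X_j$ are uniformly Lipschitz, so a subsequence converges uniformly to some $X$. Apply Lemma~\ref{lem:filter} first to $v_j$. Then apply it to $y_j$, with $a_j=v_1(1+m_1)+v_2(1+m_2)$, noting that $m_{1,2}\to(1\pm u)/2$. This gives $\zeta_j\to H(X)$ locally uniformly on $(0,t_1)$. By dominated convergence $X$ solves \eqref{eq:planar}. Uniqueness of that solution shows that the whole sequence converges.

\subsection{Derivatives}

A variation $(\delta X,\delta v,\delta y)$ along $\zeta_j$ satisfies
\begin{equation}\label{eq:var}
\begin{gathered}
\dot{\delta X}=F_X\delta X+F_v\delta v+F_y\delta y,\\
\el\dot{\delta v}=\varphi'(x)\delta x-\delta v,\qquad
\ev\dot{\delta y}=G_X\delta X+G_v\delta v+G_y\delta y .
\end{gathered}
\end{equation}
Fix its initial value. Comparison in the two fast equations, taken in order, bounds $|\delta v(t)|+|\delta y(t)|$ by a constant times $1+\sup_{[0,t]}|\delta X|$. By Gronwall's inequality the variation is bounded on $[0,t_1]$, uniformly in $j$. So $\delta X_j$ is uniformly Lipschitz, and a subsequence converges uniformly to some $\delta X$.

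Lemma~\ref{lem:filter}, applied to $\delta v_j$ and then to $\delta y_j$, gives the limits
\[
\delta v=\varphi'(x)\delta x,\qquad \delta y=-(G_X\delta X+G_v\delta v)/G_y .
\]
Differentiating $G(H(X),0)=0$ shows that the limiting variation is $DH(X)\,\delta X$. By dominated convergence $\delta X$ solves the variational equation of \eqref{eq:planar}. Again the whole sequence converges, by uniqueness.

Finally, $\dot X_j=F(\zeta_j,\ev)$ converges locally uniformly to $\dot X$. The vector $\dot\zeta_j$ also solves \eqref{eq:var}, and $\el\dot v_j$ and $\ev\dot y_j$ are bounded. Two more applications of Lemma~\ref{lem:filter} give $\dot\zeta_j\to DH(X)\dot X$. This proves Lemma~\ref{lem:C1}. \qed

\end{document}
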